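\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\hb}{\bar h}
\newcommand{\f}{\mathrm{f}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\dk}[1][k]{\triangle_{#1}}
\newcommand{\tL}{\tilde L}
\newcommand{\tC}{\tilde{\mathcal C}}
\newcommand{\cA}{\mathcal A}
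\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{\bf Viscous rotating shallow water equations\\
in pressure and momentum variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the theorem of Hao, Hsiao and Li on small global solutions of the
viscous rotating shallow water system with surface tension. With pressure and
momentum as unknowns, existence and uniqueness follow from one contraction
argument, under the original hypotheses and even at the critical regularity.
One assertion of the original theorem, that the velocity lies in
$L^1(0,\infty;\dot B^2_{2,1})$, is false at low frequencies. We prove that it
holds if and only if the initial height perturbation belongs to
$\dot B^{-1}_{2,1}$, which excludes Gaussians of arbitrarily small amplitude.
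All the other assertions are proved for all the original data.
\end{abstract}

\section{Introduction}

A thin rotating layer of viscous fluid with a capillary free surface is
described, according to Marche \cite{Mar07}, by the system
\begin{equation}\label{sw}
\left\{\begin{aligned}
 &h_t+\dive(h\vu)=0,\\
 &(h\vu)_t+\dive(h\vu\otimes\vu)+\g h\nabla h+\f(h\vu)^\perp\\
 &\qquad=2\mu\dive(hD(\vu))+2\mu\nabla(h\dive\vu)+\beta h\nabla\Delta h,\\
 &h(0)=h_0,\quad \vu(0)=\vu_0,
\end{aligned}\right.
\end{equation}
on $\R^2$. Here $h$ is the height, $\vu=(u^1,u^2)$ is the velocity,
$\vu^\perp=(-u^2,u^1)$, and $D(\vu)$ is the symmetric part of $\nabla\vu$. The
constants $\g$, $\f$, $\mu$, $\beta$ are positive. We study solutions near a
state of rest $(\hb,\mathbf 0)$ with $\hb>0$.

For viscous shallow water systems without the third-order term, small global
solutions were constructed in Sobolev spaces by Sundbye \cite{Sun98} and
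Wang--Xu \cite{WX05}. Chen--Miao--Zhang \cite{CMZ} and Haspot \cite{Has08}
treated non-rotating models in the critical Besov setting of Danchin
\cite{Dan00}. For non-rotating capillary fluids, Danchin--Desjardins
\cite{DD01} exploited the smoothing of the density, and Chikami--Kobayashi
\cite{CK19} obtained global solutions by a contraction in the density and the
momentum. The full system \eqref{sw} was studied by Hao--Hsiao--Li \cite{HHL}
through estimates for a linear system with convection, Friedrichs'
approximation and compactness. More recently, Fujii--Watanabe \cite{FW} and
Fujii--Zhang \cite{FZ} constructed global solutions for rotating compressible
fluids in $\R^3$, without and with capillarity respectively. They found
fourth-order dissipation at low frequencies, and compensated for it by using
the momentum and by imposing additional low-frequency conditions on the data.

Our purpose is to give a short proof of the result of \cite{HHL}, which has to
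be corrected in one point. We write $B^{s,\sigma}$ for the hybrid Besov space
$\tilde B^{s,\sigma}_{2,1}$, with index $s$ at low and $\sigma$ at high
frequencies, and $B^s=B^{s,s}=\dot B^s_{2,1}$. Definitions are given in
Section~2. The solution spaces of \cite{HHL} are
\[
 E^s_T=\big(\tC_T(B^{s-1,s})\cap L^1_T(B^{s+3,s+2})\big)\times
       \big(\tC_T(B^{s-1})\cap L^1_T(B^{s+1})\big).
\]
We use the same symbols for spaces of scalars and of vectors, and drop $T$ when
$T=\infty$. For $0\ls\eps<1$, set
\begin{align*}
 \cA_T&=\tC_T(B^{0,1+\eps})\cap L^1_T(B^{4,3+\eps}),\\
 \cV_T&=\tC_T(B^{0,\eps})\cap\tL^2_T(B^{1,1+\eps})\cap L^1_T(B^{3,2+\eps}),\\
 \delta&=\norm{h_0-\hb}_{B^{0,1+\eps}}+\norm{\vu_0}_{B^{0,\eps}}.
\end{align*}
By the definitions and H\"older's inequality in time,
\begin{equation}\label{compare}
 E^1_T\cap E^{1+\eps}_T=\{(a,\vu)\in\cA_T\times\cV_T:\ \vu\in L^1_T(B^2)\},
\end{equation}
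with equivalent norms. The last condition restricts only the low frequencies
of $\vu$, and it is automatic for $T<\infty$.

Theorem~1.1 of \cite{HHL} asserts that, for $0<\eps<1$ and small $\delta$,
there is a unique solution with $(h-\hb,\vu)\in E^1\cap E^{1+\eps}$, of norm at
most $M\delta$. \emph{As it stands, this statement is false.} Our first theorem
proves all of it except the low-frequency bound of $\vu$ in
$L^1(0,\infty;B^2)$. The second determines exactly when that norm is finite.

\begin{theorem}\label{thm.main}
Let $0\ls\eps<1$. There are $\alpha,M>0$, depending only on $\eps$, $\hb$ and
the coefficients, such that for all data with $\delta\ls\alpha$ the problem
\eqref{sw} has a global solution satisfying $h\gs\hb/2$ and
\[
 \norm{h-\hb}_{\cA}+\norm{\vu}_{\cV}\ls M\delta .
\]
For every $T<\infty$ it belongs to $(\hb,\mathbf 0)+(E^1_T\cap E^{1+\eps}_T)$,
and it is the only solution in $(\hb,\mathbf 0)+E^1_T$.
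\end{theorem}

\begin{theorem}\label{thm.sharp}
{\rm(i)} If \eqref{sw} has a solution in $(\hb,\mathbf 0)+E^1$, of any size,
then $h_0-\hb\in B^{-1}$.

{\rm(ii)} If $\delta\ls\alpha$ and $h_0-\hb\in B^{-1}$, then the solution of
Theorem~\ref{thm.main} belongs to $(\hb,\mathbf 0)+(E^1\cap E^{1+\eps})$, and
\[
 \norm{(h-\hb,\vu)}_{E^1\cap E^{1+\eps}}\approx\delta+\norm{h_0-\hb}_{B^{-1}}.
\]
The last norm need not be small.
\end{theorem}

For example, take $h_0=\hb+\lambda e^{-|x|^2}$ and $\vu_0=\mathbf 0$ with
$\lambda>0$ small. These data satisfy the hypotheses of \cite{HHL}. But the
$k$-th dyadic block of $h_0-\hb$ has $L^2$ norm comparable to $\lambda2^k$ for
$k\ls0$, so $h_0-\hb\notin B^{-1}$ and there is no solution in
$(\hb,\mathbf 0)+E^1$. The error in \cite{HHL} (we refer to the arXiv version)
is in Section~3.4. There an energy $\theta_k^2$ containing the height is given
the dissipation rate $2^{2k}$, whereas the energy identity provides this
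dissipation only for the velocity.

The proof of Theorem~\ref{thm.main} rests on two observations. First, although
the linearized system decays at the rate $|\xi|^4$ for small $\xi$, the
\emph{divergence} of the momentum has the same time integrability as for the
heat equation. Second, in the unknowns $h^2/2$ and $h\vu$, the pressure, the
Coriolis force and the leading viscous and capillary terms are all linear. The
nonlinearity of the mass equation then contains this divergence as a factor,
and that of the momentum equation is the divergence of a quadratic form which
requires only $L^2$ bounds in time. A single contraction therefore gives
existence, continuity in time and uniqueness. No transport or commutator
estimate, approximation scheme or compactness argument is needed.

The contraction in the momentum follows \cite{CK19}, where the standard
identity \eqref{korteweg} for the capillary term can also be found. The
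functional in Section~3.1 is of the type used in \cite{Dan00,HHL}, with a
frequency-dependent weight as in \cite{FW}. Geostrophic balance and potential
vorticity, which suggest the quantities used in Sections~3.2 and~5, are
classical \cite{Ped87}. What is added here is the combination of the two
observations above, and Theorem~\ref{thm.sharp}.

Section~2 contains the product rules and Section~3 the linear estimates.
Theorem~\ref{thm.main} is proved in Section~4, and Theorem~\ref{thm.sharp} in
Section~5. Dividing $h$ by $\hb$ and renaming $\g\hb$, $\beta\hb$ as $\g$,
$\beta$, we assume from now on that $\hb=1$, and we write $a=h-1$. Constants
implicit in $\lesssim$ and $\approx$ never depend on $T$ or on the data.

\section{Littlewood-Paley theory and function spaces}

The material of this section is standard in nature (see \cite{BCD,Dan00}), and
we include the proofs. Fix a smooth radial function $\varphi\gs0$, supported in
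$\{3/4\ls|\xi|\ls8/3\}$, with $\sum_{k\in\Z}\varphi(2^{-k}\xi)=1$ for
$\xi\neq0$. Let $\dk$ and $\Lambda$ be the Fourier multipliers with symbols
$\varphi(2^{-k}\xi)$ and $|\xi|$. Our unknowns take values in $L^2(\R^2)$, so
no quotient by polynomials is needed.

\begin{definition}
Given $s,\sigma\in\R$, put $\varpi_k=2^{ks}$ for $k\ls0$ and
$\varpi_k=2^{k\sigma}$ for $k>0$. For $1\ls q\ls\infty$ and $0<T\ls\infty$, set
\[
 \norm{v}_{B^{s,\sigma}}=\sum_{k\in\Z}\varpi_k\norm{\dk v}_{L^2},\qquad
 \norm{v}_{\tL^q_T(B^{s,\sigma})}
   =\sum_{k\in\Z}\varpi_k\norm{\dk v}_{L^q(0,T;L^2)}.
\]
The space $\tC_T(B^{s,\sigma})$ consists of the elements of
$\tL^\infty_T(B^{s,\sigma})$ that are continuous from $[0,T]$ (from
$[0,\infty)$ if $T=\infty$) to $B^{s,\sigma}$. Intersections and products of
spaces carry the sum of the norms.
\end{definition}

We have $\tL^1_T=L^1_T$, and the norms decrease when $s$ increases or $\sigma$
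decreases. Bernstein's inequality gives
$\norm{v}_{L^\infty}\lesssim\norm{v}_{B^1}$, so elements of $\cA_T$ are bounded
and continuous in $(t,x)$. H\"older's inequality gives
\begin{equation}\label{interp}
 \cA_T\hookrightarrow\tL^q_T(B^{4/q,\,1+\eps+2/q}),\qquad 1\ls q\ls\infty .
\end{equation}

\begin{lemma}\label{lem.prod}
Let $s,\sigma>-1$ and
$\frac1q=\frac1{q_1}+\frac1{q_2}=\frac1{q_3}+\frac1{q_4}$. Then
\[
 \norm{vw}_{\tL^q_T(B^{s,\sigma})}\lesssim
 \norm{v}_{\tL^{q_1}_T(B^1)}\norm{w}_{\tL^{q_2}_T(B^{s,\sigma})}
 +\norm{v}_{\tL^{q_3}_T(B^{s,\sigma})}\norm{w}_{\tL^{q_4}_T(B^1)}.
\]
If also $s,\sigma\ls1$, the last term can be omitted. The same holds for
functions independent of time.
\end{lemma}

\begin{proof}
Expand $vw=\sum_{i,j}\dk[i]v\,\dk[j]w$, and let first $i\ls j$. Bernstein's
inequality gives
\[
 \norm{\dk(\dk[i]v\,\dk[j]w)}_{L^2}\lesssim
 2^{\min(i,k)}\norm{\dk[i]v}_{L^2}\norm{\dk[j]w}_{L^2}.
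\]
The left side vanishes if $k\gs j+3$, and also if both $i,k\ls j-3$. The sum of
$\varpi_k2^{\min(i,k)}$ over the remaining $k$ is $\lesssim2^i\varpi_j$.
Indeed, only $|k-j|\ls2$ occurs when $i\ls j-3$, and otherwise we use that
$2^k\varpi_k$ grows geometrically. H\"older's inequality in time and summation
over $i\ls j$ produce the first term. For $i>j$ the corresponding factor is
$2^j\varpi_i$, which produces the second. If $s,\sigma\ls1$, then
$2^j\varpi_i\ls2^i\varpi_j$ for $i>j$, so the first term covers these pairs
too.
\end{proof}

Put $\cN_T=L^1_T(B^{1,1+\eps})$. Each inclusion in the next lemma stands for a
bounded linear or bilinear map.

\begin{lemma}\label{lem.alg}
Uniformly in $T$, we have
\begin{gather*}
 \nabla\cA_T\subset\cV_T,\qquad \cA_T\cdot\cA_T\subset\cA_T,\qquad
 \cA_T\cdot\cV_T\subset\cV_T,\\
 \cV_T\cdot\cV_T\subset\cN_T,\qquad
 \cA_T\cdot\cN_T\subset L^1_T(B^{0,1+\eps}).
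\end{gather*}
\end{lemma}

\begin{proof}
The first inclusion is \eqref{interp} with $q=1,2,\infty$. The second and the
fourth follow from Lemma~\ref{lem.prod}, since
$\cA_T\subset\tL^\infty_T(B^1)$ and $\cV_T\subset\tL^2_T(B^1)$. For the other
two, the same lemma gives
\begin{align*}
 \norm{av}_{\tL^\infty_T(B^{0,\eps})}
  &\lesssim\norm{a}_{\tL^\infty_T(B^1)}\norm{v}_{\tL^\infty_T(B^{0,\eps})},\\
 \norm{av}_{L^1_T(B^{3,2+\eps})}
  &\lesssim\norm{a}_{\tL^\infty_T(B^1)}\norm{v}_{L^1_T(B^{3,2+\eps})}
   +\norm{a}_{\tL^2_T(B^{3,2+\eps})}\norm{v}_{\tL^2_T(B^1)},\\
 \norm{av}_{\tL^q_T(B^{1,1+\eps})}
  &\lesssim\norm{a}_{\tL^\infty_T(B^{1,1+\eps})}
   \norm{v}_{\tL^q_T(B^{1,1+\eps})}\qquad(q=1,2),\\
 \norm{av}_{L^1_T(B^0)}
  &\lesssim\norm{a}_{\tL^\infty_T(B^0)}\norm{v}_{L^1_T(B^1)}.
\end{align*}
All these norms of $a$ are controlled by \eqref{interp}, and
$B^{0,1+\eps}=B^0\cap B^{1,1+\eps}$. Continuity in time of the products follows
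from the time-independent form of Lemma~\ref{lem.prod}.
\end{proof}

\section{A priori estimates}

The only linear system we need has constant coefficients:
\begin{equation}\label{lin}
\left\{\begin{aligned}
 &p_t+\dive\vm=F,\\
 &\vm_t-\mu\Delta\vm-3\mu\nabla\dive\vm+\f\vm^\perp
   +\g\nabla p-\beta\nabla\Delta p=G,\\
 &(p,\vm)(0)=(p_0,\vm_0).
\end{aligned}\right.
\end{equation}
Let $\cD=B^{0,1+\eps}\times B^{0,\eps}$, and let $X_T$ be the Banach space of
pairs $(p,\vm)\in\cA_T\times\cV_T$ with
\[
 \norm{(p,\vm)}_{X_T}
 =\norm{p}_{\cA_T}+\norm{\vm}_{\cV_T}+\norm{\dive\vm}_{\cN_T}<\infty .
\]
With $\curl\vm=\partial_1m^2-\partial_2m^1$, we write
\begin{equation}\label{cdy}
 c=\Lambda^{-1}\dive\vm,\qquad d=\Lambda^{-1}\curl\vm,\qquad
 y=(\g\Lambda+\beta\Lambda^3)p+\f d .
\end{equation}
The quantity $y$ measures the departure from geostrophic balance. We also use
the low-frequency seminorm
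$[v]_s=\sum_{k\ls0}2^{ks}\norm{\dk v}_{L^1(0,T;L^2)}$.

\begin{proposition}\label{prop.lin}
Let $(p_0,\vm_0)\in\cD$ and $(F,G)\in L^1_T(\cD)$. Then \eqref{lin} has a
unique solution that is continuous in time with values in $L^2$. It belongs to
$X_T$, and
\[
 \norm{(p,\vm)}_{X_T}+[y]_2\ls
 C_0\big(\norm{(p_0,\vm_0)}_{\cD}+\norm{(F,G)}_{L^1_T(\cD)}\big),
\]
with $C_0\gs1$ independent of $T$.
\end{proposition}

On each dyadic block, \eqref{lin} is a linear ordinary differential equation in
$L^2$ with a bounded generator. This gives uniqueness and Duhamel's formula.
To prove the estimate, suppose first that $F=G=0$. Fix $\xi\neq0$ and put
\[
 r=|\xi|,\qquad \nu=\mu r^2,\qquad \omega=r\sqrt{\g+\beta r^2},\qquad
 b=\sqrt{\g+\beta r^2}\;\hat p .
\]
Since $\dive\vm^\perp=-\curl\vm$ and $\curl\vm^\perp=\dive\vm$, the vector
$U=(b,\hat c,\hat d)$ solves
\begin{equation}\label{ode}
 b'=-\omega\hat c,\qquad
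 \hat c'=\omega b+\f\hat d-4\nu\hat c,\qquad
 \hat d'=-\f\hat c-\nu\hat d .
\end{equation}
Note that $|\hat\vm|^2=|\hat c|^2+|\hat d|^2$ and $\hat y=\omega b+\f\hat d$.

\subsection{The damping effect at all frequencies}

From \eqref{ode} and Young's inequality we get
$(|U|^2)'\ls-2\nu|\hat\vm|^2$ and
\[
 \big(\re(\bar b\hat c)\big)'
 =\omega|b|^2-\omega|\hat c|^2+\re\big(\bar b(\f\hat d-4\nu\hat c)\big)
 \gs\frac\omega2|b|^2-\Gamma|\hat\vm|^2,
\]
where $\Gamma=\omega+(\f^2+16\nu^2)/(2\omega)$. We have $\Gamma\gs\omega$, and
$\Gamma\gs\omega+8\nu^2/\omega\gs\nu$. Hence
$L=|U|^2-\frac{\nu}{\Gamma}\re(\bar b\hat c)$ lies between $\frac12|U|^2$ and
$\frac32|U|^2$, and
\[
 L'\ls-\nu|\hat\vm|^2-\frac{\nu\omega}{2\Gamma}|b|^2
   \ls-\frac{\nu\omega}{3\Gamma}L,\qquad
 \frac{\nu\omega}{\Gamma}=\frac{2\nu\omega^2}{2\omega^2+\f^2+16\nu^2}
 \approx\frac{r^4}{1+r^2}.
\]
Thus, for some $\gamma\in(0,\mu/18]$,
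\begin{equation}\label{decay}
 |U(t)|\lesssim e^{-\gamma r^2t}|U(0)|\quad(r\gs1),\qquad
 |U(t)|\lesssim e^{-\gamma r^4t}|U(0)|\quad(r\ls3).
\end{equation}

\subsection{The gain at low frequencies}

Let $r\ls3$, so that $\omega\approx r$ and $\gamma r^4\ls\nu/2$. Set
\[
 \Omega^2=\omega^2+\f^2\approx1,\qquad
 \theta=4-\omega^2/\Omega^2\in[3,4],\qquad z=\Omega^2\hat c-\nu\omega b .
\]
By \eqref{ode}, the pair $(\hat y,z)$ is a damped oscillator with a small
forcing:
\[
 \hat y'=-z-\nu\hat y,\qquad
 z'=\Omega^2\hat y-\theta\nu z-\theta\nu^2\omega b .
\]
So $W=(\Omega^2|\hat y|^2+|z|^2)^{1/2}$ satisfies
$\frac12(W^2)'+\nu W^2\ls4\nu^2\omega|b|W$. With \eqref{decay}, this gives
\[
 W(t)\ls e^{-\nu t}W(0)+4\nu^2\omega\int_0^te^{-\nu(t-\tau)}|b(\tau)|\,d\tau
 \lesssim\big(e^{-\nu t}+r^3e^{-\gamma r^4t}\big)|U(0)| .
\]
Since $\hat c=(z+\nu\omega b)/\Omega^2$ and $\hat d=(\hat y-\omega b)/\f$, we
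conclude that
\begin{equation}\label{gain}
\begin{aligned}
 |\hat c(t)|+|\hat y(t)|
   &\lesssim\big(e^{-\mu r^2t}+r^3e^{-\gamma r^4t}\big)|U(0)|,\\
 |\hat\vm(t)|&\lesssim\big(e^{-\mu r^2t}+r\,e^{-\gamma r^4t}\big)|U(0)|.
\end{aligned}
\end{equation}

\subsection{Summation over the dyadic blocks}

Let $I_k=\norm{\dk(p_0,\nabla p_0,\vm_0)}_{L^2}$. We apply Plancherel's theorem
to \eqref{decay} and \eqref{gain} at fixed time, and then integrate in time.
For $1\ls q\ls\infty$ this yields
\begin{align*}
 \norm{\dk(\nabla p,\vm)}_{L^q_T(L^2)}&\lesssim2^{-2k/q}I_k &&(k>0),\\
 \norm{\dk p}_{L^q_T(L^2)}&\lesssim2^{-4k/q}I_k &&(k\ls0),\\
 \norm{\dk\vm}_{L^q_T(L^2)}&\lesssim(2^{-2k/q}+2^{k-4k/q})I_k &&(k\ls0),\\
 \norm{\dk(c,y)}_{L^1_T(L^2)}&\lesssim2^{-2k}I_k &&(k\ls0).
\end{align*}
For general $F$ and $G$, Duhamel's formula and Minkowski's inequality give the
same bounds with $\norm{\dk(F,\nabla F,G)}_{L^1_T(L^2)}$ added to $I_k$. Taking
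$q=1,2,\infty$, we find
\[
 \norm{(p,\vm)}_{X_T}+[y]_2\lesssim\sum_{k\in\Z}\max(1,2^{k\eps})I_k
 \approx\norm{(p_0,\vm_0)}_{\cD}+\norm{(F,G)}_{L^1_T(\cD)}.
\]
Each block is continuous in time, and the series of blocks converges uniformly
in $\cD$. Its sum is therefore a solution in $X_T$, and
Proposition~\ref{prop.lin} is proved.\hfill$\Box$

\section{Existence and uniqueness}

We now prove Theorem~\ref{thm.main}.

\subsection{Reformulation of the system}

As long as $h=1+a>0$, we may pass between $(a,\vu)$ and $(p,\vm)$ by
\begin{gather}
 p=a+\tfrac12a^2=\tfrac12(h^2-1),\qquad \vm=(1+a)\vu,\label{forward}\\
 a=(1+2p)^{1/2}-1,\qquad \vu=(1+2p)^{-1/2}\vm .\label{back}
\end{gather}
Leibniz' rule gives $h\nabla h=\nabla p$ and
\begin{align}
 2hD(\vu)&=2D(\vm)-\vu\otimes\nabla a-\nabla a\otimes\vu,\qquad
 h\dive\vu=\dive\vm-\vu\cdot\nabla a,\notag\\
 h\nabla\Delta h&=\nabla\Delta p-\dive(\nabla a\otimes\nabla a)
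   -\tfrac12\nabla|\nabla a|^2.\label{korteweg}
\end{align}
After multiplying the mass equation by $h$, we see that \eqref{sw} is
equivalent to \eqref{lin} with
\begin{equation}\label{nonlin}
 (F,G)=\cF(p,\vm):=(-a\dive\vm,\,-\dive Q),
\end{equation}
where $a$ and $\vu$ are given by \eqref{back}, and
\[
 Q=\vm\otimes\vu
 +\mu\big(\vu\otimes\nabla a+\nabla a\otimes\vu
     +2(\vu\cdot\nabla a)\mathrm{Id}\big)
 +\beta\big(\nabla a\otimes\nabla a+\tfrac12|\nabla a|^2\mathrm{Id}\big).
\]
This equivalence holds for distributional solutions with
$(a,\vu)\in\cA_T\times\cV_T$ and $h\gs1/2$. Indeed, $a(t)\in H^3$ and
$\vu(t)\in H^2$ for almost every $t$, which justifies the spatial identities.
Also, either form of the mass equation puts the time derivative of its unknown
in $L^2_T(L^2)$, which justifies the chain rule $p_t=ha_t$.

\subsection{Existence of a solution}

Let $K$ be the norm of the product in the algebra $\cA_T$, which is bounded
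uniformly in $T$. On the ball of radius $R_0$ of $\cA_T$ we have
\[
 \norm{p_1^n-p_2^n}_{\cA_T}\ls n(KR_0)^{n-1}\norm{p_1-p_2}_{\cA_T}.
\]
Choose $R_0$ small, independently of $T$. Then $|p|\ls1/4$ on this ball, and
the power series of $(1+2p)^{\pm1/2}-1$ define Lipschitz maps from the ball to
$\cA_T$ which vanish at $0$. By Lemma~\ref{lem.alg}, the map
\[
 Z=(p,\vm)\longmapsto(a,\vu,\nabla a)\in\cA_T\times\cV_T\times\cV_T
\]
defined by \eqref{back} is Lipschitz on $\{\norm{Z}_{X_T}\ls R_0\}$ and
vanishes at $0$.

Now $Q$ is a quadratic form in $(\vm,\vu,\nabla a)$ with constant coefficients,
and $\dive$ maps $\cN_T$ to $L^1_T(B^{0,\eps})$. So the last two inclusions of
Lemma~\ref{lem.alg} give
\begin{equation}\label{lip}
 \norm{\cF(Z_1)-\cF(Z_2)}_{L^1_T(\cD)}\ls
 C_1\big(\norm{Z_1}_{X_T}+\norm{Z_2}_{X_T}\big)\norm{Z_1-Z_2}_{X_T}
\end{equation}
on this ball, with $C_1$ independent of $T$.

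Put $R=\min\{R_0,1/(4C_0C_1)\}$. Define $Z_0=(p_0,\vm_0)$ from the data by
\eqref{forward}. Lemma~\ref{lem.prod} gives $\norm{Z_0}_{\cD}\lesssim\delta$
for $\delta\ls1$. We choose $\alpha\ls1$ so small that $\delta\ls\alpha$
implies $h_0\gs1/2$ and $C_0\norm{Z_0}_{\cD}\ls R/4$.

Let $\Phi(Z)$ be the solution of \eqref{lin} with initial value $Z_0$ and
source $\cF(Z)$. By Proposition~\ref{prop.lin} and \eqref{lip}, on the closed
ball of radius $R$ in $X_T$ we have
\[
 \norm{\Phi(Z_1)-\Phi(Z_2)}_{X_T}\ls\tfrac12\norm{Z_1-Z_2}_{X_T},\qquad
 \norm{\Phi(0)}_{X_T}\ls C_0\norm{Z_0}_{\cD}\ls R/4 .
\]
Hence, for every $T\in(0,\infty]$, the map $\Phi$ has exactly one fixed point
$Z$ in that ball, and
\begin{equation}\label{bound}
 \norm{Z}_{X_T}\ls2C_0\norm{Z_0}_{\cD}\ls R/2 .
\end{equation}
Take $T=\infty$. Then \eqref{back} gives a global solution of \eqref{sw} with
$h\gs1/2$ and $\norm{a}_{\cA}+\norm{\vu}_{\cV}\lesssim\delta$. By
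\eqref{compare}, $(a,\vu)\in E^1_T\cap E^{1+\eps}_T$ for all finite $T$.

\subsection{Uniqueness}

Since $\delta$ is nondecreasing in $\eps$, we may decrease $\alpha$ so that the
construction above also applies with $\eps=0$. It then suffices to show, for
$\eps=0$, that every solution $(a,\vu)\in E^1_T$ with $T<\infty$ comes from the
fixed point.

Define $Z=(p,\vm)$ by \eqref{forward}. Lemma~\ref{lem.alg} gives
$Z\in\cA_T\times\cV_T$, and so $Z\in X_T$ because $T$ is finite. By dominated
convergence in $k$, the function $n(t)=\norm{Z}_{X_t}$ is continuous on
$(0,T]$, and $n(0+)=\norm{Z_0}_{\cD}\ls R/4$.

Suppose that $n(t)\ls R$. Then $h^2=1+2p\gs1/2$ on $[0,t]\times\R^2$. As $h$ is
continuous and $h_0>0$, we have $h=(1+2p)^{1/2}$ there. By Section~4.1, $Z$ is
the fixed point of $\Phi$ in the ball of $X_t$, and \eqref{bound} gives
$n(t)\ls R/2$. Thus $n$ takes no value in $(R/2,R]$. It follows that
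$n(T)\ls R/2$, so $Z$ is the fixed point on all of $[0,T]$. This proves
Theorem~\ref{thm.main}.\hfill$\Box$

\section{Time integrability of the velocity}

In this section $T=\infty$. Both parts of Theorem~\ref{thm.sharp} come from the
linearized potential vorticity
\[
 \zeta=\curl\vm-\f a,\qquad \vm=h\vu .
\]
Since $a_t=-\dive\vm=-\curl\vm^\perp$, it satisfies exactly
\begin{equation}\label{pv}
 \zeta_t=\curl(\vm_t+\f\vm^\perp).
\end{equation}

\subsection{Necessity of the low-frequency condition}

Let $(a,\vu)\in E^1$ be any solution. We use the spaces $\cA$, $\cV$, $\cN$
with $\eps=0$, and put $J=\norm{a}_{\cA}+\norm{\vu}_{\cV}$. The curl removes
all gradients from the momentum equation. By \eqref{pv} and \eqref{korteweg},
neither of which requires $h>0$,
\[
 \zeta_t=\curl\dive S,\qquad
 S=2\mu(1+a)D(\vu)-\vm\otimes\vu-\beta\nabla a\otimes\nabla a .
\]
Lemma~\ref{lem.alg} gives
\[
 \norm{\vm}_{\cV}\lesssim(1+J)J,\qquad
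 \norm{S}_{L^1(B^1)}\lesssim(1+J)\big(\norm{\vu}_{L^1(B^2)}+J^2\big).
\]
In particular, $\dk\zeta$ and $\dk\zeta_t$ both lie in $L^1(0,\infty;L^2)$ for
each $k$. Hence $\dk\zeta(t)\to0$ in $L^2$ as $t\to\infty$, and
\[
 \norm{\dk\zeta(0)}_{L^2}\ls\norm{\dk\zeta_t}_{L^1(L^2)}
 \lesssim2^{2k}\norm{\dk S}_{L^1(L^2)} .
\]
Multiply by $2^{-k}$ and sum over $k$. As $\f a(0)=\curl\vm(0)-\zeta(0)$ and
$\f>0$, we obtain
\begin{equation}\label{nec}
 \norm{a(0)}_{B^{-1}}\lesssim\norm{\vm(0)}_{B^0}+\norm{S}_{L^1(B^1)}
 \lesssim(1+J)^2\norm{(a,\vu)}_{E^1}.
\end{equation}
This proves (i). For the solution of Theorem~\ref{thm.main} we have
$J\lesssim1$, and clearly $\delta\ls\norm{(a,\vu)}_{E^1\cap E^{1+\eps}}$. So
\eqref{nec} also gives the lower bound in (ii).

\subsection{Sufficiency of the low-frequency condition}

Consider the solution of Section~4, with the notation \eqref{cdy}. That section
and Proposition~\ref{prop.lin} give
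\[
 [p]_4+[d]_3+[c]_2+[y]_2+[Q]_1\lesssim\delta .
\]
Moreover, by Lemma~\ref{lem.prod} and \eqref{interp},
\[
 [a^2]_3\ls\norm{a^2}_{L^1(B^{3,1})}
 \lesssim\norm{a}_{\tL^4(B^1)}\norm{a}_{\tL^{4/3}(B^{3,1})}\lesssim\delta^2 .
\]
We need a bound for $[d]_2$. Set $d_*=d-\g\f^{-2}\Lambda\zeta$. From
$\zeta=\Lambda d-\f a$ and $a=p-a^2/2$ we get
\[
 \f d_*=y-\beta\Lambda^3p-\frac{\g}{\f}\Lambda^2d-\frac{\g}{2}\Lambda(a^2),
\]
so the preceding bounds imply $[d_*]_2\lesssim\delta$. By \eqref{pv},
\eqref{lin} and \eqref{nonlin}, we have
$\zeta_t=-\mu\Lambda^3d-\curl\dive Q$, that is,
\[
 \zeta_t+\frac{\mu\g}{\f^2}\Lambda^4\zeta=-\mu\Lambda^3d_*-\curl\dive Q .
\]
Duhamel's formula for this scalar equation gives
\[
 2^{4k}\norm{\dk\zeta}_{L^1(L^2)}\lesssim\norm{\dk\zeta(0)}_{L^2}
 +2^{3k}\norm{\dk d_*}_{L^1(L^2)}+2^{2k}\norm{\dk Q}_{L^1(L^2)} .
\]
Multiplying by $2^{-k}$ and summing over $k\ls0$, we find
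$[\zeta]_3\lesssim\delta+\norm{a(0)}_{B^{-1}}$. Therefore
\[
 \norm{\vm}_{L^1(B^2)}\lesssim\norm{\vm}_{\cV}+[c]_2+[d_*]_2+[\zeta]_3
 \lesssim\delta+\norm{a(0)}_{B^{-1}} .
\]
Finally, $\vu=\vm+\psi\vm$, where $\psi=(1+2p)^{-1/2}-1$ satisfies
$\norm{\psi}_{\cA}\lesssim\delta$. By Lemma~\ref{lem.prod} and \eqref{interp},
\[
 \norm{\psi\vm}_{L^1(B^2)}\lesssim
 \norm{\psi}_{\tL^\infty(B^1)}\norm{\vm}_{L^1(B^2)}
 +\norm{\psi}_{\tL^2(B^2)}\norm{\vm}_{\tL^2(B^1)}
 \lesssim\delta+\norm{a(0)}_{B^{-1}} .
\]
The same bound thus holds for $\norm{\vu}_{L^1(B^2)}$. In view of
\eqref{compare}, this completes the proof of
Theorem~\ref{thm.sharp}.\hfill$\Box$

\end{document}
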